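\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand\arraystretch{1.3}
\begin{document}

\title{All Integrable Conformal Scalar Field Cosmologies\\ with Spatial Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The self-interactions for which a conformal scalar field coupled to Einstein's
gravity is integrable in curved Friedmann-Robertson-Walker geometries are
classified. No form is assumed for the potential and no bound is placed on the
degree of the integral. It is shown that a second integral polynomial in the
velocities exists if and only if the potential belongs to one of two explicit
families of quartic polynomials. The general solution is then given by elliptic
functions and their integrals. For any other analytic potential, and for each
non-zero curvature taken separately, there is not even a one-parameter family
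of solutions on which the scale factor and the velocities obey an additional
algebraic relation. The potentials of Abreu, Crawford and Mimoso are found to
be integrable for exactly two values of their exponent.
\end{abstract}

\section{Introduction}

A scalar field $\phi$ conformally coupled to gravity is described by the action
\begin{equation}
\int d^4x\sqrt{-g}\left[\frac12(1-\psi^2)R
-3\,\partial_a\psi\,\partial^a\psi-V(\psi)\right],
\label{action}
\end{equation}
where $\psi=\phi/\sqrt6$ and $V$ is the potential. (The signature is
$(-,+,+,+)$ and $8\pi G_N=1$.) In a Friedmann-Robertson-Walker (FRW) spacetime
with scale factor $S$ and curvature index $k$, only two degrees of freedom are
left. One first integral besides the Friedmann equation is then enough to
reduce the problem to quadratures.

Exact cosmologies for this theory have been sought along several lines. Abreu,
Crawford and Mimoso \cite{ACM} extended Bekenstein's map \cite{Bek} to
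self-interacting fields and applied it to the models of Ellis and Madsen
\cite{EM}. They obtained three classes of solutions, flat as well as curved.
These are particular solutions, with the potential fitted to a prescribed
expansion law; the parametric method of Ref.~\cite{Dim} also delivers the
potential as an output. General solutions for a given potential came later. For
$k=0$, Fr\'e, Sagnotti and Sorin \cite{FSS} listed nine integrable classes, and
Sokolov and Sorin \cite{SS} derived the conditions for integrals of degree at
most three. Chiba and Houri \cite{CH} have recently classified the conformal
Killing vectors of the lifted flat model, and name the curved case as open. For
$k\neq0$, the potential $\Lambda+\lambda\psi^4$ was solved by Bars, Chen,
Steinhardt and Turok \cite{Bars} (see also Ref.~\cite{Kam}), and Fermi, Gengo
and Pizzocchero \cite{FGP} found members of the nine classes that stay solvable
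when curvature is added. In the opposite direction, Maciejewski, Przybylska,
Stachowiak and Szyd{\l}owski \cite{MPSS} determined the integrable even quartic
potentials in the presence of a generic amount of radiation. Without radiation
they obtained necessary conditions only. To our knowledge, it has remained
unknown whether further curved models are integrable, possibly through
integrals of high degree.

Here we answer this question for an arbitrary potential. We shall say that $V$
is {\em listed} if it has one of the forms
\begin{align}
V&=3c_0(1-\psi^2)^2,\label{V1}\\
V&=3c_1\left[a^2(1+\psi)^4+6ab(1-\psi^2)^2+b^2(1-\psi)^4\right]\nonumber\\
&\quad+3c_2(1-\psi^2)\left[a(1+\psi)^2+b(1-\psi)^2\right],\label{V2}
\end{align}
with real constants and $(a,b)\neq(0,0)$. Let $\psi$ range over an open
interval $J\subset(-1,1)$. We prove the following two statements.

\medskip
\noindent{\bf (A)} {\em Let $V$ be smooth on $J$. The Raychaudhuri and
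Klein-Gordon equations have a first integral which is polynomial in $\dot S$
and $\dot\psi$, with coefficients smooth for $S>0$ and $\psi\in J$, and which
is not a polynomial in the Friedmann integral, if and only if $V$ is listed.}

\medskip
\noindent{\bf (B)} {\em Let $V$ be analytic on $J$, and fix one value $k\neq0$.
Suppose that a one-parameter family of solutions obeys a relation polynomial in
$S,\dot S,\dot\psi$, with coefficients analytic in $\psi$, which is not a
consequence of the Friedmann equation. Then $V$ is listed. In particular, only
listed potentials have, at that value of $k$, a non-constant first integral
algebraic in $S,\dot S,\dot\psi$ with such coefficients.}

\medskip
\noindent
By a one-parameter family we mean a smooth two-dimensional surface, made up of
orbits, in the three-dimensional manifold defined by the Friedmann equation.
The listed potentials are special members of the classes studied in
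Refs.~\cite{FSS,Bars,Kam,FGP,GHM}, and we do not claim their solvability as
new. What is new is that there are no others.

The plan of the paper is the following. In Section 2 the field equations are
brought to the form of a particle in a potential homogeneous of degree one.
Section 3 develops the classification technique and proves the necessity of
eqs.\eqref{V1}--\eqref{V2}. In Section 4 we give the integrals and general
solutions of the listed models, and apply the classification to the potentials
of Ref.~\cite{ACM} and to some other familiar ones. The last Section summarizes
the results and their scope.

\section{The Field Equations}

For a homogeneous field, the action \eqref{action} leads to the Friedmann,
Raychaudhuri and Klein-Gordon equations \cite{ACM}
\begin{gather}
(1-\psi^2)\left(H^2+\frac{k}{S^2}\right)
=\dot\psi^2+2\psi\dot\psi H+\frac V3,\label{Fr}\\
(1-\psi^2)\frac{\ddot S}{S}
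=\frac V3-\dot\psi^2+\psi\dot\psi H+\psi\ddot\psi,\label{Ra}\\
\ddot\psi+3H\dot\psi+\frac23\psi V+\frac16(1-\psi^2)\frac{dV}{d\psi}=0,
\label{KG}
\end{gather}
where $H=\dot S/S$ and the dot refers to the cosmic time $t$. The curvature
does not appear in eqs.\eqref{Ra}--\eqref{KG}. Equation \eqref{Fr} is a first
integral of these two, with $k$ as the constant of integration.

The Einstein frame is reached through
$\tilde S=(1-\psi^2)^{1/2}S$, $d\tilde t=(1-\psi^2)^{1/2}dt$,
$\psi=\tanh\tilde\psi$ and $\tilde V=V/(1-\psi^2)^2$. We use the polar form of
the coordinates of Garay, Halliwell and Mena Marug\'an \cite{GHM},
\begin{equation}
r=\tilde S^2,\qquad \theta=2\tilde\psi,\qquad f(\theta)=\frac{\tilde V}{3},
\qquad d\tau=2\tilde S\,d\tilde t,
\end{equation}
together with the velocities
\begin{equation}
y=\tilde S\frac{d\tilde\psi}{d\tilde t}=\frac{S\dot\psi}{1-\psi^2},\qquad
x=\frac{d\tilde S}{d\tilde t}=\dot S-\psi y .
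\label{xy}
\end{equation}
Being polynomial in $\dot S,\dot\psi$ is the same as being polynomial in $x,y$.
With a prime for $d/d\theta$, eqs.\eqref{Ra}--\eqref{KG} become
\begin{equation}
\frac{d^2r}{d\tau^2}=\frac f2-r\left(\frac{d\theta}{d\tau}\right)^2,\qquad
\frac{d}{d\tau}\left(r^2\frac{d\theta}{d\tau}\right)=-\frac12rf',
\label{eom}
\end{equation}
with $x=dr/d\tau$ and $y=r\,d\theta/d\tau$, while eq.\eqref{Fr} reads
\begin{equation}
E\equiv x^2-y^2-rf=-k .
\end{equation}
This is a Hamiltonian system with momenta $p_r=x$, $p_\theta=-ry$ and
Hamiltonian $E/2$. It describes a particle in a flat Lorentzian plane, with the
curvature in the role of the energy. The listed potentials are
\begin{equation}
f=c_0,\qquad
f=c_1\left(a^2e^{2\theta}+6ab+b^2e^{-2\theta}\right)
+c_2\left(ae^{\theta}+be^{-\theta}\right).
\label{list}
\end{equation}

The operator $D=r\,d/d\tau$ splits into a free part and a force part,
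$D=D_0+D_1$, where
\begin{equation}
D_0=rx\,\partial_r+y\,\partial_\theta-y^2\partial_x-xy\,\partial_y,\qquad
D_1=\frac r2\left(f\,\partial_x-f'\partial_y\right).
\end{equation}
The free part annihilates the two null momenta and the angular momentum,
\begin{equation}
P=e^{\theta}(x+y),\qquad Q=e^{-\theta}(x-y),\qquad L=ry .
\end{equation}
We give $r,x,y,\theta$ the weights $2,1,1,0$, and ``homogeneous'' will refer to
these weights. Then $E$ has weight two and $D$ raises the weight by one.
Finally, we set
\begin{equation}
h=f-f'' .
\end{equation}

\section{The Classification Technique}

Up to Subsection 3.6 we take $f$ to be analytic. Let $\mathbb K$ be the field
of quotients of complex-valued analytic functions of $\theta$ on the interval
considered. A non-zero homogeneous $F\in\mathbb K[r,x,y]$ which divides $DF$
will be called a Darboux polynomial. The irreducible factors of a Darboux
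polynomial are again Darboux polynomials, and $r$ and $E$ are always examples.
Both (A) and (B) will be deduced from one algebraic statement.

\medskip
\noindent{\bf (C)} {\em If there is an irreducible Darboux polynomial other
than $r$ and $E$, up to factors in $\mathbb K$, then $f$ is listed.}

\medskip
\noindent
If $h\equiv0$, then $f$ is listed with $c_1=0$. In proving (C) we may therefore
assume $h\not\equiv0$.

\subsection{From Darboux Polynomials to First Integrals}

We first show that every Darboux polynomial gives a first integral. (For
polynomial potentials, results of this kind are due to Maciejewski and
Przybylska \cite{MP04}.) Let $F$ have weight $N$ and not be divisible by $r$,
and write $F=\sum_jr^jF_j(\theta,x,y)$. In $DF=\Gamma F$ the cofactor $\Gamma$
has weight one, so it does not contain $r$. Setting $r=0$ gives
$D_0F_0=\Gamma F_0$.

On a subinterval we can factorize $F_0=\gamma\,y^m\prod_i(x-\chi_iy)$, with
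$\gamma$ and $\chi_i$ analytic in $\theta$, and each factor must divide its own
$D_0$-derivative. From
\[
D_0(x-\chi y)=\chi xy-(1+\chi')y^2
\]
we find $\chi'=\chi^2-1$. This equation holds when $x-\chi y$ is proportional
to a constant linear combination of $P$ and $Q$. Such combinations realize
every initial value of $\chi$, so they give all the solutions. After
multiplying $F$ by an element of $\mathbb K$ we thus have
\begin{equation}
F_0=y^m g(P,Q),
\label{norm}
\end{equation}
where $g$ is a non-zero form of degree $N-m$ with constant coefficients. Hence
$\Gamma=-mx$, that is,
\begin{equation}
D(r^mF)=0 .
\end{equation}
We call $F$ {\em normalized} when eq.\eqref{norm} holds, and we call $m$ its
{\em index}. Indices add under multiplication. We also define
\begin{equation}
G(\theta)=g(e^\theta,e^{-\theta}),
\end{equation}
which is the coefficient of $y^mx^{N-m}$ in $F_0$. It is a non-zero Laurent
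polynomial in $e^\theta$ whose exponents all have the same parity, and it is
constant only when $g$ is a multiple of a power of $PQ=x^2-y^2$.

Conversely, let $r^jF$ be a homogeneous first integral, with $F$ not divisible
by $r$. Then $F=\gamma\hat F$ with $\hat F$ normalized of some index $m$, and
$\gamma r^{j-m}$ is conserved. So $j=m$ and $\gamma$ is constant, and $F$ is
itself normalized.

In powers of $r$, the conservation law reads
\begin{equation}
D_0(r^{m+j}F_j)=-D_1(r^{m+j-1}F_{j-1}).
\label{rec}
\end{equation}
Put $F_j=\sum_i\gamma_i(\theta)P^iQ^{N-2j-i}$ and $\gamma_{-1}=0$. Then
eq.\eqref{rec} equates
\begin{equation}
\left[(m+j)\gamma_i-\gamma_i'\right]e^{\theta}
+\left[(m+j)\gamma_{i-1}+\gamma_{i-1}'\right]e^{-\theta}
\label{tri}
\end{equation}
to a polynomial in $e^{\pm\theta}$, $f$, $f'$ and the coefficients of
$F_{j-1}$. The coefficients of $F$ are thus obtained one after another from
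first order linear equations with constant coefficients.

\subsection{An Equation for the Potential}

Take $j=1$ in eq.\eqref{rec} and evaluate it along the free orbit
\begin{equation}
x=\cosh s,\qquad y=\sinh s,\qquad r=\frac1{\sinh s},\qquad
\theta=\vartheta-s ,
\end{equation}
for small $s>0$. On this orbit $D_0=-\sinh s\,d/ds$, $L=1$ and
$P=1/Q=e^\vartheta$. We use
\[
D_1L=-\tfrac12r^2f',\qquad D_1P=\tfrac12re^{\theta}(f-f'),\qquad
D_1Q=\tfrac12re^{-\theta}(f+f'),
\]
together with $2P\,\partial_Pg=(N-m)G+G'$ and $2Q\,\partial_Qg=(N-m)G-G'$. The
result is
\begin{multline}
2\frac{d}{ds}\left(r^{m+1}F_1\right)=-mG\frac{f'}{\sinh^3s}
+(N-m)G\,\frac{f\cosh s+f'\sinh s}{\sinh^2s}\\
-G'\,\frac{f\sinh s+f'\cosh s}{\sinh^2s},
\end{multline}
where $G,G'$ are taken at $\vartheta$ and $f,f'$ at $\vartheta-s$.

Now $r^{m+1}F_1$ is $s^{-m-1}$ times a function smooth at $s=0$, so the
expansion of its derivative has no term in $1/s$. The coefficients of $1/s$ in
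the three fractions are $-h'/2$, $0$ and $h$, evaluated at $\vartheta$. Since
$\vartheta$ is arbitrary,
\begin{equation}
m\,G\,h'=2\,G'h .
\label{master}
\end{equation}
Only the smoothness of $f$ and of the coefficients was used here.

The hypothesis of (C) now provides an irreducible Darboux polynomial of
positive index. Indeed, suppose the given one has $m=0$. Equation
\eqref{master} makes $G$ constant, so that $F-GE^{N/2}$ is a homogeneous
integral divisible by $r$. It is not zero, because $F$ is irreducible and
different from $E$. It therefore has positive index, and so does one of its
irreducible factors.

\subsection{The Index of an Irreducible Integral}

The next step is the one that makes the degree of the integral irrelevant. Let
$F$ be normalized, with $m\geq1$. Put $\ell=y/x$, $\epsilon=r/x^2$,
$F=x^N\mathcal F(\theta,\ell,\epsilon)$ and $\delta=x^{-1}D$. Then
\begin{gather}
\delta\theta=\ell,\qquad
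\delta\ell=-\ell+\ell^3-\frac\epsilon2(f'+\ell f),\qquad
\delta\epsilon=\epsilon\,(1+2\ell^2-\epsilon f),\\
\delta\mathcal F=-\left[m+N\left(\tfrac12\epsilon f-\ell^2\right)\right]
\mathcal F .\label{dF}
\end{gather}
The points $\ell=\epsilon=0$ represent the Milne universe. They form a line of
saddles with eigenvalues $\pm1$.

There is a formal invariant surface
$\ell=\sigma\equiv\sum_{j\geq1}\sigma_j(\theta)\epsilon^j$ through this line,
since the condition of invariance,
\begin{equation}
\sigma\,\partial_\theta\sigma
+\epsilon(1+2\sigma^2-\epsilon f)\,\partial_\epsilon\sigma
=-\sigma+\sigma^3-\frac\epsilon2(f'+\sigma f),
\end{equation}
gives $(j+1)\sigma_j$ in terms of $f$ and the earlier coefficients. We work
with formal power series over $\mathbb K$, so no convergence is needed. With
$z=\ell-\sigma$ we have $\delta z=z(-1+\ldots)$, where the dots vanish at
$z=\epsilon=0$.

Write $\mathcal F=z^i\mathcal R$, where
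$\mathcal R|_{z=0}=\gamma(\theta)\epsilon^j+O(\epsilon^{j+1})$ with
$\gamma\neq0$ and $j\geq0$. Equation \eqref{dF} gives
$\delta\mathcal R=(i-m+\ldots)\mathcal R$. Setting $z=0$ and comparing the
terms in $\epsilon^j$, we obtain $j=i-m$. Thus $i\geq m$: as a polynomial in
$\ell$, $\mathcal F$ has $\sigma$ as a root of multiplicity at least $m$.

If $F$ is irreducible, so is $\mathcal F$ in $\mathbb K[\ell,\epsilon]$, and by
Gauss's lemma also in $\mathbb K(\epsilon)[\ell]$. Its roots are then simple,
and we conclude that
\begin{equation}
m=1 .
\end{equation}
Moreover, every Darboux polynomial of positive index has the root $\sigma$, and
is therefore divisible by this $F$.

From now on $F$ is this irreducible polynomial and $I=rF$. Equation
\eqref{master} shows that $h/G^2$ is a non-zero constant. After multiplying $F$
by a complex number,
\begin{equation}
f-f''=G^2 .
\label{square}
\end{equation}
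All the exponents in $G^2=\sum_jh_je^{2j\theta}$ are even, so that
\begin{equation}
f=\sum_j\frac{h_j}{1-4j^2}\,e^{2j\theta}+Ae^{\theta}+Be^{-\theta}
\label{fsum}
\end{equation}
with constants $A$ and $B$. The potential is thus a finite sum of exponentials.

The same is true of the coefficients of $F$. By eq.\eqref{tri} they are
polynomials in $\theta$ and $e^{\pm\theta}$. The shift
$\theta\to\theta+2\pi i$ turns $F$ into a Darboux polynomial with the same
weight and the same $F_0$. This is divisible by $F$, hence equal to it. So no
powers of $\theta$ occur, and $I$ is a polynomial in $e^{\pm\theta},r,x,y$. We
may now let all the variables be complex.

\subsection{Large Values of the Field}

Let $n$ be the largest exponent in $G$, and suppose that $n\geq2$. The leading
term of $f$ is then $\kappa e^{\mu\theta}$, with $\kappa\neq0$ and
$\mu=2n\geq4$. Give the monomial $e^{\nu\theta}r^j$ the order $\nu-\mu j$, and
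give $x,y$ the order zero. The operator $D^+$ built from
$\kappa e^{\mu\theta}$ alone preserves the order, and $D-D^+$ lowers it. The
part of $I$ of highest order is therefore annihilated by $D^+$. It has the form
\begin{equation}
I^+=re^{\omega\theta}\,\Phi(x,y,U),\qquad U=\kappa re^{\mu\theta},
\end{equation}
with $\Phi$ a non-zero homogeneous polynomial. Since $F_0$ contains a term of
order $n$, we have $\omega\geq n$.

Divide $\Phi$ by the highest possible power of $x^2-y^2-U$, which is conserved
by $D^+$, and restrict the quotient to $U=x^2-y^2$. This leaves a non-zero form
in $\alpha=x+y$ and $\beta=x-y$. On this surface
\begin{gather}
2D^+\alpha=\alpha\left[(2-\mu)\beta-\alpha\right],\qquad
2D^+\beta=\beta\left[(2+\mu)\alpha-\beta\right],\nonumber\\
2D^+\ln(re^{\omega\theta})=(1+\omega)\alpha+(1-\omega)\beta .
\end{gather}
Let $\alpha^i\beta^j$ be the monomial of the form with the lowest power of
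$\alpha$. The coefficient of $\alpha^i\beta^{j+1}$ in the conservation law
gives
\begin{equation}
\omega=1-j-i(\mu-2)\leq1 ,
\end{equation}
which contradicts $\omega\geq2$. Hence $n\leq1$. The reflection
$(\theta,y)\to(-\theta,-y)$ shows in the same way that no exponent is smaller
than $-1$. As the exponents have a common parity, $G$ is either constant or a
linear combination of $e^{\theta}$ and $e^{-\theta}$.

In the second case we write $G^2=-3c_1(ae^\theta-be^{-\theta})^2$, where the
constants can be taken real because $h$ is real. Equation \eqref{fsum} now
leaves only
\begin{align}
f&=c_0+Ae^{\theta}+Be^{-\theta},&c_0&\neq0,\label{case1}\\
f&=c_1\left(a^2e^{2\theta}+6ab+b^2e^{-2\theta}\right)
+Ae^{\theta}+Be^{-\theta},&c_1&\neq0 .\label{case2}
\end{align}
It remains to determine $A$ and $B$.

\subsection{De Sitter Solutions}

Let $f$ be non-constant, and let $\theta_*$ be a complex point with $f'=0$,
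$f\neq0$ and $G\neq0$. We show that, at this point,
\begin{equation}
\frac{f''}{f}=-\frac{d(d+3)}{2}\qquad\mbox{for an integer }d\geq1 .
\label{eig}
\end{equation}
This is a version of the condition of Morales-Ruiz and Ramis \cite{MR}, and the
exclusion of $d=0$ corresponds to Combot's theorem on multiple Darboux points
\cite{Com}. Because $m=1$, both have short direct proofs here.

The point $\theta_*$ carries the de Sitter solution
\begin{equation}
\theta=\theta_*,\qquad y=0,\qquad x=\zeta,\qquad
r=r_0\equiv\frac{\zeta^2-1}{f(\theta_*)},
\end{equation}
where $\zeta=f(\theta_*)\tau/2$. The Hamiltonian vector field $Z$ of $I$
commutes with the time evolution. Its flow therefore deforms this solution into
a family of solutions with
\begin{equation}
\theta=\theta_*+\sum_{j\geq1}s^j\theta_j(\zeta),\qquad
L=\sum_{j\geq1}s^jL_j(\zeta).
\end{equation}
Each $\theta_j$ is rational in $\zeta$, since it is $Z^j\theta/j!$ evaluated on
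the de Sitter solution and the components of $Z$ are polynomials in
$e^{\pm\theta},r^{\pm1},x,y$. In particular $\theta_1=-\partial_yF$ is a
polynomial. It is not zero, since its value at $\zeta=1$ is $-G(\theta_*)$. To
first order in $s$, the second of eqs.\eqref{eom} is
\begin{equation}
(\zeta^2-1)\frac{d^2\theta_1}{d\zeta^2}+4\zeta\frac{d\theta_1}{d\zeta}
+2\frac{f''(\theta_*)}{f(\theta_*)}\,\theta_1=0 .
\end{equation}
The highest power of $\zeta$ gives eq.\eqref{eig}, with $d\geq0$ the degree of
$\theta_1$.

Suppose that $d=0$. Then $\theta_1$ is a non-zero constant and
$f'=\kappa(\theta-\theta_*)^n+\ldots$, for some $\kappa\neq0$ and $n\geq2$, so
\begin{equation}
\frac{dL}{d\tau}=-\frac12\kappa\,\theta_1^n\,r_0\,s^n+O(s^{n+1}).
\end{equation}
Let $L_j$ be the first non-zero coefficient of $L$. Then $j\leq n$ and
$d\theta_j/d\tau=L_j/r_0^2$. If $j<n$, $L_j$ is constant and $L_j/r_0^2$ has a
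non-zero residue at $\zeta=1$. If $j=n$, $L_j$ is a cubic in $\zeta$ and there
is a non-zero residue at infinity. Either way $\theta_j$ is not rational, a
contradiction. This proves eq.\eqref{eig}.

We combine it with a sum rule of the type introduced in Ref.~\cite{MP05}.
Suppose that the largest and smallest exponents of $f$ satisfy
$\mu_+>0>\mu_-$. In the variable $e^\theta$, the form $(f/f')\,d\theta$ is
rational, with residue $1/\mu_-$ at the origin and $-1/\mu_+$ at infinity. Its
other poles are the points where $f'=0$ and $f\neq0$, and for these
\begin{equation}
\sum{\rm Res}\,\frac{f}{f'}\,d\theta=\frac1{\mu_+}-\frac1{\mu_-}>0 .
\end{equation}
By eq.\eqref{eig}, a pole with $G\neq0$ is simple and has the negative residue
$f/f''$. It follows that $f'$ and $G$ have a common zero whenever
$\mu_+>0>\mu_-$.

Consider eq.\eqref{case2} with $ab\neq0$. At the common zero we have
$ae^\theta=be^{-\theta}$ and $f'=Ae^\theta-Be^{-\theta}=0$. Thus $A/a=B/b$, and
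$f$ is listed. If $b=0$, then $G$ has no zeros, so $B=0$ and $f$ is again
listed. The case $a=0$ is its mirror image. In eq.\eqref{case1} $G$ has no
zeros either, so $AB=0$.

\subsection{A Constant Plus One Exponential}

Up to a reflection, the only potential still to be excluded is
$f=c_0+Ae^\theta$, with $c_0A\neq0$ and $G$ constant. Let $D_c$ and
$E_c=x^2-y^2-c_0r$ refer to the constant potential $c_0$, so that
$D=D_c+\frac12Are^\theta(\partial_x-\partial_y)$, and expand
\[
I=\sum_{\nu\geq\nu_0}e^{\nu\theta}I_\nu(r,x,y),\qquad I_{\nu_0}\neq0 .
\]
The lowest term is a homogeneous integral of $D_c$ whose function $G$ is
proportional to $e^{\nu_0\theta}$. Equation \eqref{master}, with $h=c_0$,
forces $\nu_0=0$.

Where $x\neq0$ we can use $r,E_c,L$ as local coordinates, and $D_cI_0=0$ gives
$I_0=\Psi(E_c,L)$. Since $I_0=G\,ry\,(x^2-y^2)^{(N-1)/2}+O(r^2)$, the
derivative $\partial_L\Psi$ is not identically zero. Choose an orbit of $D_c$
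with $L\neq0$ and $\partial_L\Psi\neq0$. Along it
$d(re^\theta)/d\tau=e^\theta(x+y)$, and the terms in $e^\theta$ of $DI=0$ take
the form
\begin{equation}
\frac{d}{dr}\left[e^\theta\left(I_1+Ar\,\partial_{E_c}\Psi\right)\right]
=\frac A2\,\partial_L\Psi\;\frac{re^\theta}{x},
\label{log}
\end{equation}
where $x=(c_0r+E_c+L^2/r^2)^{1/2}$ and $d\theta/dr=L/(r^2x)$.

Continue this identity analytically to large $r$. There $x$, $y=L/r$ and
\begin{equation}
\theta=\theta_\infty-\frac{2L}{3\sqrt{c_0}}\,r^{-3/2}+O(r^{-5/2})
\end{equation}
are Laurent series in $r^{-1/2}$. The left side of eq.\eqref{log} is the
derivative of such a series, and has no term in $1/r$. But the coefficient of
$1/r$ in $re^\theta/x$ is $-2Le^{\theta_\infty}/(3c_0)\neq0$. This
contradiction completes the proof of (C).

\subsection{Smooth Potentials and Fixed Curvature}

We now derive the necessity in (A), beginning with the usual reduction to a
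homogeneous integral \cite{Hie}. Among the integrals polynomial in $x,y$ which
are not polynomials in $E$, let $I$ have the least degree $N$. Its part of
degree $N$ is annihilated by $D_0$, so it is a Killing tensor of the flat
metric $dr^2-r^2d\theta^2$. On a connected flat domain, Killing tensors are
polynomials with constant coefficients in the Killing vectors \cite{Tho}. This
part is therefore $\sum_mL^mg_m(P,Q)$. It is not a multiple of $(PQ)^{N/2}$,
since otherwise we could lower $N$ by subtracting a multiple of $E^{N/2}$.

The operator $\mathcal E=2r\partial_r+x\partial_x+y\partial_y$ satisfies
$[\mathcal E,D]=D$, so it maps integrals to integrals. The terms $L^mg_m$ have
the distinct eigenvalues $N+2m$. By applying a polynomial in $\mathcal E$ we
may keep just one of them, not proportional to $(PQ)^{N/2}$. Then
$(\mathcal E-N-2m)I$ has degree less than $N$, and is a combination of the
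powers $E^j$ with $2j<N$. Adding a suitable combination of these powers to $I$
makes it homogeneous. We also discard the terms whose degree differs from $N$
by an odd number, which are conserved separately. The outcome is
$I=r^m\sum_jr^jF_j$, with smooth coefficients and $F_0$ as in eq.\eqref{norm}.
So eq.\eqref{master} holds.

If $m=0$, then $G$ is not constant, $h\equiv0$ and $f$ is listed. If $m\geq1$,
the real zeros of $G$ cut the range of $\theta$ into finitely many intervals,
on each of which $h$ is a constant multiple of $|G|^{2/m}$. There $f$ is
analytic, and by eq.\eqref{tri} so are the coefficients of $I$. Some
irreducible factor of $I$ has positive index, and (C) shows that $f$ is listed
on each interval. Two Laurent polynomials in $e^\theta$ that join smoothly are
equal. Hence $f$ is listed throughout.

We turn to (B), where we may assume $f\not\equiv0$. On $E=-k$ we eliminate
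$r=U/f$, where now $U=x^2-y^2+k$, and $D$ becomes a derivation of
$\mathbb K[x,y]$. We first prove the following.

\medskip
\noindent{\bf (D)} {\em If $k\neq0$ and an irreducible $R\in\mathbb K[x,y]$,
other than $U$, divides $DR$, then $f$ is listed.}

\medskip
\noindent
The reversal $(x,y)\to(-x,-y)$ changes the sign of $D$. The even polynomial
$R^*=R(x,y)R(-x,-y)$ therefore satisfies $DR^*=\Gamma R^*$, where $\Gamma$ is
odd and of degree at most one, hence a linear form. Split $R^*$ into forms
$R^*_{N-2j}$ of degree $N-2j$, with $R^*_N\neq0$, and set
\begin{equation}
F=\sum_jR^*_{N-2j}\,(-E/k)^j .
\end{equation}
In $\mathbb K[r,x,y]=\mathbb K[x,y,E]$, the polynomial $DF-\Gamma F$ is
homogeneous and vanishes at $E=-k$, so it is zero. Now $F$ is not divisible by
$E$. Nor is it proportional to a power of $r$, because $R^*$ is not
proportional to a power of $U$. Statement (C) applies to one of its factors,
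and (D) follows.

Consider now the relation assumed in (B). We use eq.\eqref{xy} and
$S=\sqrt r\cosh(\theta/2)$, and multiply by a power of $S$. On $E=-k$ the
relation becomes $R_1+\sqrt r\,R_2=0$, with $R_1,R_2\in\mathbb K[x,y]$ not both
zero. The polynomial $R_1^2-R_2^2\,U/f$ vanishes on the given surface, and it
is not zero because $U$ is irreducible.

On no open part of the surface is $\theta$ constant, since this would give
$y=0$ and leave only a curve. We may thus avoid the isolated values of $\theta$
at which $f$ vanishes or a coefficient is singular. Some irreducible factor
$R$, other than $U=rf$, vanishes on an open part of the surface, and so does
$DR$. If $R$ did not divide $DR$, their resultants would give non-zero
polynomial equations over $\mathbb K$ for $x$ alone and for $y$ alone. Then
$x$, $y$ and $r$ would locally be functions of $\theta$, again leaving only a
curve. So $R$ divides $DR$, and $f$ is listed by (D).

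Finally, a generic level set of a non-constant algebraic first integral is a
surface of the kind just considered. This proves (B).

\section{The Solutions}

We first show that the listed potentials are integrable, which completes the
proof of (A), and then examine some specific models.

\subsection{The Listed Potentials}

For the potential \eqref{V1} the second integral is $L$. In the conformal time
$\eta$, defined by $dt=S\,d\eta$, we have $d/d\eta=2D$ and
\begin{equation}
\left(\frac{dr}{d\eta}\right)^2=4\left(c_0r^3-kr^2+L^2\right),\qquad
\frac{d\theta}{d\eta}=\frac{2L}{r}.
\end{equation}

For the potential \eqref{V2}, put $G=ae^\theta-be^{-\theta}$, so that
$f=c_1(2G'^2-G^2)+c_2G'$, and define
\begin{equation}
I=ry\,(Gx+G'y)+\frac14r^2Gf' .
\end{equation}
Then $DI=\frac14r^2y\,(Gf''-3G'f'+2Gf)$, which vanishes because $G''=G$.
Neither $L$ nor $I$ is a polynomial in $E$, since both vanish at $r=0$.

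The solutions are simplest in the variables $u=S(1+\psi)$ and $v=S(1-\psi)$,
as in the treatments of Refs.~\cite{Bars,FGP}. With $W=S^4V/3$, the field
equations are
\begin{equation}
u_{\eta\eta}+ku=\partial_vW,\qquad v_{\eta\eta}+kv=\partial_uW,\qquad
u_\eta v_\eta+kuv=W,
\label{uv}
\end{equation}
and for the potential \eqref{V2}
\begin{equation}
W=c_1\left(a^2u^4+6ab\,u^2v^2+b^2v^4\right)+c_2\,uv\left(au^2+bv^2\right).
\end{equation}
If $ab\neq0$ we may take $a>0$. The combinations
$w_\pm=\sqrt a\,u\pm\sqrt b\,v$ decouple:
\begin{equation}
\left(\frac{dw_\pm}{d\eta}\right)^2
=C-kw_\pm^2+\frac12\left(c_2\pm4\sqrt{ab}\,c_1\right)w_\pm^4 .
\end{equation}
The Friedmann equation requires the constant $C$ to be the same for both
signs. Thus $w_\pm$ are Jacobi elliptic functions or their degenerate limits.
They are real for $b>0$ and complex conjugate for $b<0$.

If $b=0$ we may take $a=1$, and the system is triangular:
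\begin{equation}
u_\eta^2=C-ku^2+\frac12c_2u^4,\qquad
v=u_\eta\left(C_1+c_1\int\frac{u^4}{u_\eta^2}\,d\eta\right).
\label{triang}
\end{equation}
(When $u$ is constant, $v$ obeys a linear equation with constant
coefficients.) The case $a=0$ follows by exchanging $u$ and $v$. In all cases
the physical quantities are
\begin{equation}
S=\frac{u+v}{2},\qquad \psi=\frac{u-v}{u+v},\qquad t=\int S\,d\eta .
\end{equation}

Note that the substitution $v\to-v$, $W(u,v)\to-W(u,-v)$ preserves both
eqs.\eqref{uv} and the list, and so does its analogue for $u$. Statements (A)
and (B) therefore hold on intervals with $\psi^2>1$ as well.

\subsection{The Potential of Power-Law and Linear Expansion}

The first two classes of Ref.~\cite{ACM} are driven by
\begin{equation}
V=V_0(1-\psi)^{2+1/p}(1+\psi)^{2-1/p},\qquad p>0,
\label{ACM1}
\end{equation}
for which $f=\frac13V_0e^{\mu\theta}$ with $\mu=-1/p$. For $V_0\neq0$ this is
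listed exactly when $p=1$ or $p=\frac12$. At these two values the mirror image
of eq.\eqref{triang} extends the coasting solution of Ref.~\cite{ACM} to
arbitrary initial data and curvature. For $p=\frac12$ it is elementary.

For the remaining exponents we can exclude more than algebraic integrals. At
fixed $k\neq0$ the equations for $x$ and $y$ close:
\begin{equation}
Dx=\tfrac12U-y^2,\qquad Dy=-xy-\tfrac12\mu U,\qquad U=x^2-y^2+k .
\label{planar}
\end{equation}
We show that this system has no Liouvillian first integral, that is, none built
from rational functions by algebraic operations, exponentials and quadratures.
(Monomial potentials have also been studied through the classification of
Lotka-Volterra systems \cite{MO,CMP}. The argument below does not rely on it.)

By the theorem of Singer \cite{Sin}, in the form given by Christopher
\cite{Chr}, a planar polynomial system with a Liouvillian first integral has an
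integrating factor $\exp(g/g_0)\prod_iR_i^{\lambda_i}$. Here $g$, $g_0$ and the
$R_i$ are polynomials, and the $R_i$ and the factors of $g_0$ define invariant
curves. By (D), the only irreducible invariant curve of eqs.\eqref{planar} is
$U=0$. We have $DU=(x+\mu y)U$, and the divergence of the system is $\mu y$. So
we would need
\begin{equation}
\lambda(x+\mu y)+D\left(g/U^n\right)=\mu y
\end{equation}
for some constant $\lambda$, polynomial $g$ and integer $n\geq0$.

Suppose that $n\geq1$ and that $U$ does not divide $g$. On the curve $U=0$ we
get $Dg=n(x+\mu y)g$. Near the equilibrium $(x,y)=(\sqrt{-k},0)$, $y$ is a
coordinate on this curve and $Dy=-xy$. Then $g$ would behave as $y^{-n}$, which
is impossible. So $n=0$, and evaluation at the equilibrium gives $\lambda=0$.
On $U=0$ we are left with $Dg=\mu y$ and $D(x+y)=-y(x+y)$, whence
$g=-\mu\ln(x+y)+{\rm const}$. This is not the restriction of a polynomial.
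Hence, for $p\neq1,\frac12$, the closed and open systems \eqref{planar} have no
first integral expressible by quadratures.

\subsection{Other Potentials}

The third class of Ref.~\cite{ACM}, de Sitter expansion from a singularity, has
\begin{equation}
\tilde V=V_0\left[\frac12+p^2\sinh^2\frac{\tilde\psi}{p}\right]
=\frac{V_0}{2}\left[1-p^2+p^2\cosh\frac\theta p\right].
\label{ACM3}
\end{equation}
The exponents in eq.\eqref{list} allow only $p=1$ and $p=\frac12$, and in both
cases the constant term has the required value. The physical potentials are
$\frac12V_0(1-\psi^4)$ and $\frac12V_0(1+\psi^4)$, respectively.

Next, a non-zero potential \eqref{V2} is even in $\psi$ only if $a=b$, or if
$a=-b$ and $c_2=0$. Together with eq.\eqref{V1}, this shows that
$V=\Lambda+M\psi^2+\lambda\psi^4$ is listed exactly when
\begin{equation}
M=0,\qquad \Lambda=\lambda=-\frac M2,\qquad\mbox{or}\qquad
\Lambda=\lambda=-\frac M6 .
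\label{even}
\end{equation}
By (B), no other choice of the parameters has a rational integral at $k\neq0$.
For this class of integrals, this decides the curved, radiation-free cases left
open in Ref.~\cite{MPSS}. Polynomial potentials of degree higher than four are
never listed.

Since eq.\eqref{list} refers to the Einstein frame, it applies also to a
minimally coupled field $\tilde\phi=\sqrt{3/2}\,\theta$. The massive field,
with or without a cosmological constant, is not listed. Neither is the
Starobinsky potential $V_0(1-e^{-\theta})^2$, which has a constant term and a
term in $e^{-2\theta}$ but none in $e^{2\theta}$. These results are gathered in
Table 1.

\begin{table}[ht]
\begin{center}
{\small
\begin{tabular}{|c|c|}\hline\hline
{\em Potential} & {\em Integrable for $k\neq0$}\\ \hline
Power-law and linear expansion, eq.\eqref{ACM1} & $p=1$ or $p=1/2$\\ \hline
De Sitter from a singularity, eq.\eqref{ACM3} & $p=1$ or $p=1/2$\\ \hline
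$V=\Lambda+M\psi^2+\lambda\psi^4$ & the cases \eqref{even}\\ \hline
$V$ polynomial of degree $>4$ & never\\ \hline
$\tilde V=\Lambda+M\tilde\phi^2$ & $M=0$\\ \hline
$\tilde V=V_0(1-e^{-\theta})^2$ & never\\ \hline\hline
\end{tabular}}
\end{center}
\caption{All the integrable members, in the sense of (A) and (B), of some
families of potentials ($V_0\neq0$).}
\end{table}

\section{Summary and Conclusions}

We have determined every smooth potential for which the curved FRW equations of
a conformal scalar field possess a second integral polynomial in the
velocities. These are the quartic potentials \eqref{V1} and \eqref{V2}. The
integral can always be chosen linear or quadratic, so that higher degrees
produce no new models. In mechanical terms, this is the classification of the
polynomially integrable potentials homogeneous of degree one in the Lorentzian
plane. The main step was the analysis near the Milne universe, which forces an
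irreducible integral to have index one and turns $f-f''$ into a perfect square.

The result also clarifies the status of the solutions of Ref.~\cite{ACM}. For
$p=1$ and $p=\frac12$ they are members of a general solution that can be
written down. For any other exponent the curved solutions do not belong even to
a one-parameter family with an algebraic relation of the kind described in (B).
Curvature is essential here. When $k=0$, rescaling $S$ turns any solution with
$\dot\psi\neq0$ into a family on which $\dot\psi$ is a fixed function of
$\psi$, whatever the potential. Flat models with cubic integrals are also known
\cite{SS}.

Two limitations should be kept in mind. Isolated exact solutions are not
restricted by our results, and the technique of Ref.~\cite{ACM} can continue to
supply them. Also, apart from Subsection 4.2, we have not considered integrals
that are transcendental in the velocities, nor integrals that exist at a single
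value of $k$ and are transcendental in $S$. Models with a perfect fluid, and
anisotropic geometries, would require a separate analysis.

\end{document}
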